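\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{Theo}{Theorem}[section]
\newtheorem*{Theor}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem*{Conjec}{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\mmod}{{\rm mod}\,}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\Dsg}{D_{\rm sg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\begin{document}

\title[Reduction to two simple modules]{Idempotent subalgebras and the reduction of the Cartan determinant conjecture to two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

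\begin{abstract}
Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra with Cartan matrix $C_A$. For $r \ge 2$, we prove that $A$ is singularly equivalent to an algebra $B$ with exactly $r$ simple modules if and only if the cokernel of $C_A$ is generated by $r$ elements and has rank less than $r$. In this case, $B$ can be chosen with the same Cartan determinant as $A$. It is obtained by enlarging $A$ and then passing to the idempotent subalgebra that deletes a self-orthogonal semi-simple module. As a consequence, the Cartan determinant conjecture over $k$ is equivalent to its special case for algebras with two simple modules. We also give a counter-example to a conjecture of Ingalls and Paquette on acyclic idempotents.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra. The Cartan matrix $C_A$ records the composition factors of the indecomposable projective $A$-modules. Eilenberg \cite{Eil} observed that $\det C_A = \pm 1$ when the global dimension of $A$ is finite. The sign is the subject of the Cartan determinant conjecture; see \cite{Zac}.

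\begin{Conjec}
If $A$ has finite global dimension, then $\det C_A = 1$.
\end{Conjec}

Zacharia \cite{Zac} proved this in global dimension two and Wilson \cite{Wil} proved it for positively graded algebras. It also holds for left serial algebras \cite{BFVZ}, for algebras with radical cube zero \cite{FZ} and for quasi-hereditary algebras \cite{BF}. The representation-finite case was settled recently by Enomoto \cite{Eno} and, for Artin algebras, by Chen and Guo \cite{CG}.

\medskip

A natural strategy, already present in \cite{Zac}, is induction on the number of simple modules. For an idempotent $e$ of $A$, one compares $A$ with the idempotent subalgebra $\Gamma = (1-e)A(1-e)$. Set $S_e = eA/e\,\rad A$ and call $S_e$ \emph{self-orthogonal} if $\Ext^i_A(S_e,S_e)=0$ for $i>0$. Ingalls and Paquette \cite{IP} showed that, when $S_e$ is self-orthogonal, $A$ has finite global dimension exactly when $\Gamma$ does. They also obtained a converse: if $e$ is primitive and both global dimensions are finite, then $S_e$ is self-orthogonal. In that situation, $\det C_A = \det C_\Gamma$. However, an algebra of finite global dimension need not have any self-orthogonal simple module, so the induction can stop at once. Further reductions are given in \cite{IP2}, using the Yoneda algebra of $S_e$, and in \cite{QH}, using recollements. To our knowledge, none of the earlier reductions puts a bound on the number of simple modules.

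\medskip

In this paper, we allow the algebra to grow before any simple module is deleted. We show that the induction can then always be carried down to two simple modules.

\begin{Theor}
If $A$ has finite global dimension, then there is an algebra $B$ of finite global dimension with exactly two simple modules such that $\det C_B = \det C_A$. Hence, the Cartan determinant conjecture holds for all finite dimensional $k$-algebras if and only if it holds for those with two simple modules.
\end{Theor}

We do not settle the conjecture itself. The theorem says that its first non-trivial case is already the general case, since the only local algebra of finite global dimension is $k$. Equivalently, the equality $\det C_A = \det C_\Gamma$, which follows from \cite{IP} in co-rank one, contains the whole conjecture in co-rank two. Algebras of finite global dimension with two simple modules have long served as a source of examples; see \cite{Green, Happel, KK, Orlov}.

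\medskip

The construction does not use the finiteness of the global dimension. Recall that two algebras are \emph{singularly equivalent} if their singularity categories are triangle-equivalent. The Grothendieck group $G(A)$ of the singularity category of $A$ is the cokernel of $C_A$. It gives an obvious lower bound for the number of simple modules of an algebra singularly equivalent to $A$. Our main result says that, from two simple modules on, there is no other obstruction.

\begin{Theor}
Let $A$ be any finite dimensional $k$-algebra and let $r \ge 2$. Then $A$ is singularly equivalent to an algebra $B$ with exactly $r$ simple modules if and only if $G(A)$ is generated by $r$ elements and has rank less than $r$. In this case, one can choose $B$ with $\det C_B = \det C_A$.
\end{Theor}

The first theorem is the case where the singularity category is zero and $r=2$. The hypothesis $r \ge 2$ is needed. Take for instance the radical square zero algebra $A$ of the quiver formed by an oriented $2$-cycle and one loop. It has infinite global dimension and $G(A)=0$, whereas the only local algebra $B$ with $G(B)=0$ is $k$.

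\medskip

The proof has three steps. In Section \ref{sectionIdem}, we show that it suffices to obtain the radicals of all the indecomposable projective $A$-modules, by one tensor functor, from modules over a suitable algebra with $r$ simple modules. In Section \ref{sectionCartan}, we enlarge $A$ until these radicals are filtered by $r$ fixed semi-simple modules. In Section \ref{sectionTools}, we build the required algebra one layer of these filtrations at a time. Each layer uses a new point of a conic, and this keeps the layers from interfering with one another.

\medskip

Finally, Ingalls and Paquette conjectured in \cite{IP2} that their converse extends to every acyclic idempotent: if $A$ and $\Gamma$ have finite global dimension, then so should the Yoneda algebra of $S_e$. We show in the last section that this fails for a Nakayama algebra with four simple modules.

\section{Singular equivalences}

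All algebras are finite dimensional over $k$. Since our statements are invariant under Morita equivalence, we take them to be basic. Modules and bimodules are finite dimensional, modules are right modules unless otherwise indicated, and $\otimes$ stands for $\otimes_k$.

Let $1 = e_1 + \cdots + e_n$ be a decomposition into primitive orthogonal idempotents of $A$. We write $S_h$ for the top and $J_h$ for the radical of $e_hA$. The dimension vector of a right module $X$ is the row vector $[X] = (\dim Xe_h)_h$, and that of a left module $U$ is the column vector $[U] = (\dim e_hU)_h$. The \emph{Cartan matrix} is $C_A = (\dim e_hAe_j)_{h,j}$, so that the rows of $C_A - I$ are the $[J_h]$. If $A$ has finite global dimension, then
\begin{equation} \label{Euler}
\sum_{i \ge 0} (-1)^i \dim \Tor_i^A(X,U) = [X]\,C_A^{-1}\,[U],
\end{equation}
as one checks for $X$ projective. Similarly, $\sum_i (-1)^i \dim \Ext^i_A(S_h,S_j)$ is the $(h,j)$-entry of $C_A^{-1}$.

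\medskip

The \emph{singularity category} $\Dsg(A)$ is the Verdier quotient of $D^b(\mmod A)$ by the perfect complexes. It vanishes if and only if $A$ has finite global dimension, and its Grothendieck group is $G(A) = \Z^n/\Z^nC_A$. We write $A \sim B$ if $A$ and $B$ are singularly equivalent and $\det C_A = \det C_B$. For example, $A \sim A \times k$.

We use two standard facts; see \cite{KV} and \cite[Section 2]{Chen2}. Every object of $\Dsg(A)$ is, for all large $m$, isomorphic to $X[m]$ for some module $X$. For modules $X,Y$, we have
$$\Hom_{\Dsg(A)}(X,Y) = \varinjlim \underline{\Hom}_A(\Omega^iX,\Omega^iY),$$
where $\underline{\Hom}$ denotes morphisms in the stable category, that is, modulo projectives.

\begin{Lemma} \label{criterion}
Let $F: \mmod A \to \mmod \Lambda$ be an exact functor which preserves projectives and is fully faithful on the stable categories. Then the induced functor $\Dsg(A) \to \Dsg(\Lambda)$ is fully faithful. It is an equivalence if its essential image contains the simple $\Lambda$-modules.
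\end{Lemma}

\begin{proof}
On the stable categories, $F$ commutes with $\Omega$, so the first assertion follows from the two facts above. The essential image is then a triangulated subcategory, and the simple modules generate $\Dsg(\Lambda)$ as a triangulated category.
\end{proof}

We also need the following result of Chen \cite[Theorem 2.1]{Chen1}.

\begin{Prop} \label{Schur}
Let $e$ be an idempotent of an algebra $\Lambda$ and set $\Gamma = (1-e)\Lambda(1-e)$. If ${\rm pd}_\Lambda S_e$ and ${\rm pd}_\Gamma\, e\Lambda(1-e)$ are finite, then $\Lambda$ and $\Gamma$ are singularly equivalent.
\end{Prop}

For an $A$-bimodule $Y$, let $A' = A \ltimes Y$ be the \emph{trivial extension}, that is, the algebra $A \oplus Y$ with $Y^2=0$. It has the same simple modules as $A$. We always regard $A$-modules as $A'$-modules through the projection $A' \to A$. We only use bimodules of the form $U \otimes W$, with $U$ a left and $W$ a right module. Ideals of this form are also considered, for $U$ and $W$ of finite projective dimension, in \cite{OPS}.

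\begin{Lemma} \label{moves}
Let $g$ be a sum of some of the $e_h$.
\begin{enumerate}[$(1)$]
\item Let $W$ be a module with $Wg=0$, and set $A' = A \ltimes (Ag \otimes W)$. Then $A' \sim A$. For $X \in \mmod A$, the module $X^+ = X \otimes_A A'$ fits into an exact sequence
$$0 \to W^{\dim Xg} \to X^+ \to X \to 0.$$
The radical of $e_hA'$ is $J_h^+ \oplus W$ if $e_hg \ne 0$, and is $J_h^+$ otherwise.
\item Let $U$ be a left module with $gU=0$, and set $A' = A \ltimes (U \otimes gA)$. Then $A' \sim A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varepsilon$ be the row vector with entry $1$ at the $h$ with $e_hg \ne 0$ and entry $0$ elsewhere. In the two cases, $C_{A'}$ is $C_A(I + \varepsilon^T[W])$ and $(I + [U]\varepsilon)C_A$, respectively. Since $[W]\varepsilon^T = 0$ and $\varepsilon[U]=0$, the determinant is unchanged.

$(1)$ We have $X^+ = X \oplus (Xg \otimes W)$ as an $A$-module. This gives the exact sequence and the description of the radicals, and it shows that $X \mapsto X^+$ is exact. This functor preserves projectives. It is faithful on stable categories, because its left inverse $- \otimes_{A'} A$ preserves projectives too. Next,
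$$\Hom_{A'}(X^+,Y^+) = \Hom_A(X,Y) \oplus \Hom_A(X, Yg \otimes W).$$
If $P \to Y$ is a projective cover, then $Pg \otimes W \to Yg \otimes W$ is a split epimorphism. So every morphism in the second summand factors through $P^+$, and the functor is full on stable categories. Since $W^+ = W$, the exact sequence puts every simple $A'$-module in the essential image of $\Dsg(A) \to \Dsg(A')$. Now apply Lemma \ref{criterion}.

$(2)$ Let $\rho$ be restriction along $A \subseteq A'$ and let $\iota$ be restriction along $A' \to A$. Both are exact and $\rho\iota$ is the identity. Since $A'$ is projective as a right $A$-module, $\rho$ preserves projectives. Since $gA' = gA$, the ideal $U \otimes gA$ is a projective $A'$-module, so $\iota(A)$ has projective dimension at most one. Hence, both functors pass to the singularity categories.

For $X \in \mmod A'$, the natural epimorphism $\rho X \otimes_A A' \to X$ has kernel isomorphic to $(X \otimes_A U) \otimes gA$, which is projective over $A'$. Applied termwise to a bounded complex, it thus becomes an isomorphism in $\Dsg(A')$. Using this for $X$ and for $\iota\rho X$, we get natural isomorphisms $X \cong \rho X \otimes_A A' \cong \iota\rho X$ in $\Dsg(A')$.
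\end{proof}

Let $E_{ij}$ denote the matrix units. We call an integer matrix \emph{positive elementary} if it is a product of matrices $I + E_{ij}$ with $i \ne j$. Taking $g$ primitive and $W$, $U$ simple in Lemma \ref{moves}, we obtain the following.

\begin{Cor} \label{elementary}
Let $m \ge 0$ and let $\Theta, \Psi$ be positive elementary matrices of size $n+m$. Then there is an iterated trivial extension $A'$ of $A \times k^m$ with $A' \sim A$ and $C_{A'} = \Theta(C_A \oplus I_m)\Psi$.
\end{Cor}

\section{Idempotent subalgebras} \label{sectionIdem}

A \emph{model} over $A$ is a pair $(E,N)$, where $E$ is an algebra of finite global dimension with $\det C_E = 1$ and $N$ is an $E$-$A$-bimodule. It comes with the functor
$$F = - \Lot_E N : D^b(\mmod E) \to D^b(\mmod A).$$
An $E$-module $M$ \emph{represents} an $A$-module $X$ if $F(M) \cong X$, that is, if $M \otimes_E N \cong X$ and $\Tor_i^E(M,N)=0$ for $i > 0$.

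The next proposition exchanges the two factors of a decomposition $\rad A \cong M \otimes_E N$. For trivial extensions, where the multiplication is zero, such an exchange is studied by Chen in \cite{Chen3}. Matrix algebras like the one in the proof appear in the construction of quasi-hereditary algebras by Dlab and Ringel \cite{DR}.

\begin{Prop} \label{exchange}
Let $(E,N)$ be a model over $A$ in which every $J_h$ is represented. Then there is an algebra $\Lambda$ with an idempotent $e$ such that $e\Lambda e = A$, the $\Lambda$-module $S_e$ is self-orthogonal, and $B = (1-e)\Lambda(1-e)$ has the following properties.
\begin{enumerate}[$(1)$]
\item $B$ has the same number of simple modules as $E$.
\item $B \sim A$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $M_h$ represent $J_h$. Set $A_0 = ke_1 \oplus \cdots \oplus ke_n$, and view $M = \bigoplus_h M_h$ as an $A_0$-$E$-bimodule with $e_hM = M_h$. We have an isomorphism $\mu: M \otimes_E N \to \rad A$ of $A_0$-$A$-bimodules. Set $\widetilde M = A \otimes_{A_0} M$ and extend $\mu$ to a morphism of $A$-bimodules $\mu: \widetilde M \otimes_E N \to A$. Define
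$$B = E \oplus (N \otimes_A \widetilde M), \qquad \Lambda = \begin{pmatrix} A & \widetilde M \\ N & B \end{pmatrix}, \qquad e = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}.$$
Besides the given actions of $A$ and $E$, the products are as follows, for $x,x' \in N$ and $y,y' \in \widetilde M$:
\begin{gather*}
yx = \mu(y \otimes x), \qquad xy = x \otimes y, \qquad (x \otimes y)(x' \otimes y') = x\mu(y \otimes x') \otimes y', \\
(x \otimes y)x' = x\mu(y \otimes x'), \qquad y'(x \otimes y) = \mu(y' \otimes x)y.
\end{gather*}
These are associative because $\mu$ is a morphism of bimodules. The image of $\mu$ is $\rad A$, so the ideal $N \otimes_A \widetilde M$ of $B$ is nilpotent. This proves $(1)$ and shows that $\Lambda$ is basic. Let $f_1, \ldots, f_r$ be a complete set of primitive orthogonal idempotents of $E$.

We first compare $\Lambda$ with $B$. As a left $E$-module,
$$(1-e)\Lambda = N \oplus E \oplus (N \otimes_{A_0} M)$$
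is a direct sum of $E$ and of summands of $N$. Hence, $\Tor_i^E(M_h,(1-e)\Lambda) = 0$ for $i>0$. Moreover, multiplication gives an isomorphism
$$M_h \otimes_E (1-e)\Lambda \longrightarrow J_h \oplus M_h \oplus (J_h \otimes_{A_0} M) = \rad (e_h\Lambda).$$
A finite projective resolution of $M_h$ therefore yields a finite resolution of $\rad(e_h\Lambda)$ with terms in ${\rm add}((1-e)\Lambda)$. So $S_e$ is self-orthogonal and has finite projective dimension. Multiplying this resolution by $1-e$ shows that $e_h\Lambda(1-e)$ has finite projective dimension over $B$. By Proposition \ref{Schur}, $\Lambda$ and $B$ are singularly equivalent.

We now compare $\Lambda$ with $A$. The functor $H = - \otimes_A e\Lambda$ is fully faithful and preserves projectives. It is exact, since $e\Lambda = A \oplus \widetilde M$ is a projective left $A$-module. A morphism $HX \to HY$ that factors through a projective module factors through $HP$, where $P \to Y$ is a projective cover. Thus, $H$ is fully faithful on stable categories. The exact sequences
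$$0 \to H(f_sN) \to f_s\Lambda \to f_sE \to 0$$
show that the essential image of $\Dsg(A) \to \Dsg(\Lambda)$ contains the projective modules over $E = \Lambda/\Lambda e\Lambda$. As $E$ has finite global dimension, it contains all $E$-modules. Finally, $H(S_h)$ maps onto the top of $e_h\Lambda$ with kernel an $E$-module. By Lemma \ref{criterion}, $A$ and $\Lambda$ are singularly equivalent.

It remains to compare the determinants. Consider the matrices $[M] = (\dim e_hMf_s)$ and $[N] = (\dim f_sNe_h)$. By construction, $C_B = C_E + [N][M]$. By \eqref{Euler}, $C_A = I + [M]C_E^{-1}[N]$. Hence,
$$\det C_B = \det C_E \cdot \det(I + C_E^{-1}[N][M]) = \det(I + [M]C_E^{-1}[N]) = \det C_A,$$
which completes the proof.
\end{proof}

\section{Cartan matrices and radicals} \label{sectionCartan}

In this section, $r \ge 2$ and $G(A)$ is generated by $r$ elements and has rank less than $r$. If Proposition \ref{exchange} applies with $E$ having $r$ simple modules, then $C_A - I$ has rank at most $r$. We first enlarge $A$ so that this numerical condition holds, and then turn it into a statement about filtrations.

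\begin{Lemma} \label{lattices}
After replacing $A$ by $A \times k^m$ for a suitable $m$, there are direct summands $L_0, L_1$ of $\Z^n$ of rank $r$ such that $L_0C_A \subseteq L_1$, $L_1 + \Z^nC_A = \Z^n$, and $L_0$ has a basis of vectors with strictly positive entries.
\end{Lemma}

\begin{proof}
We may assume that $C_A = C' \oplus I_1$ with $C'$ of size at least $r$. The Smith normal form of $C'$ gives bases $x_1, \ldots, x_{n-1}$ and $y_1, \ldots, y_{n-1}$ of $\Z^{n-1} \subset \Z^n$ with $x_iC_A = d_iy_i$. By the hypothesis on $G(A)$, we can arrange that $d_1 > 0$ and that $d_i = 1$ for $i > r$. Let $x_n = y_n$ be the last standard vector. Set
$$z = (\ell, \ldots, \ell, 1), \qquad x = x_1 + d_1z, \qquad y = y_1 + zC_A,$$
with $\ell$ so large that $x$ has strictly positive entries. Then $xC_A = d_1y$.

Let $L_0$ be generated by $x, x_2, \ldots, x_r$ and $L_1$ by $y, y_2, \ldots, y_r$. In the basis $(x_i)$, the first coefficient of $x$ is congruent to $1$ modulo $d_1$ and the last one is $d_1$. In the basis $(y_i)$, the last coefficient of $y$ is $1$. So $L_0$ and $L_1$ are direct summands of rank $r$. Clearly $L_0C_A \subseteq L_1$, and $L_1 + \Z^nC_A$ contains every $y_i$. Adding large multiples of $x$ to $x_2, \ldots, x_r$ gives the required basis of $L_0$.
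\end{proof}

Given a partition $\Pi_1, \ldots, \Pi_r$ of the set of indices into non-empty parts, let $\varepsilon_s$ be the characteristic row vector of $\Pi_s$ and set $L = \Z\varepsilon_1 \oplus \cdots \oplus \Z\varepsilon_r$.

\begin{Prop} \label{numerical}
There is an algebra $A' \sim A$ and a partition $\Pi_1, \ldots, \Pi_r$ of its indices such that all the rows of $C_{A'} - I$ lie in $L$.
\end{Prop}

\begin{proof}
Right multiplication by $I + E_{ij}$ adds column $i$ to column $j$. We use the following observation twice.

\smallskip
$(*)$ Suppose that $v_1, \ldots, v_n$ generate $\Z^r$ and that $w$ is a combination of them with strictly positive integer coefficients. Then for any $v \in \Z^r$ and all large $m$, the vector $v + mw$ is a non-negative integer combination of the $v_i$.
\smallskip

Take $L_0, L_1$ as in Lemma \ref{lattices}. Let $\Phi_i$ be an $r \times n$ matrix whose rows form a basis of $L_i$, where $\Phi_0$ has strictly positive entries. The columns of each $\Phi_i$ generate $\Z^r$, and $\Phi_0C_A = D\Phi_1$ for an integer matrix $D$. Let $\one$ be the column vector of ones, and set
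$$w_1 = \Phi_1\one, \qquad w_0 = Dw_1 = \Phi_0(C_A\one).$$
Each $w_i$ is a strictly positive combination of the columns of $\Phi_i$. Also $w_0 \ne 0$, so $w_1 \ne 0$.

Add $2r$ new indices. Set $n' = n+2r$ and $\widehat C = C_A \oplus I_{2r}$. Put two new indices in each $\Pi_s$, and put all the old indices in $\Pi_1$. Let $\Phi$ be the matrix with rows $\varepsilon_1, \ldots, \varepsilon_r$. For a large integer $m$, let $\widehat\Phi_i$ be obtained from $\Phi_i$ by appending $2r$ columns equal to $mw_i$, and let $\widehat L_i$ be the group generated by its rows. The $\widehat L_i$ are direct summands of $\Z^{n'}$ of rank $r$. We have $\widehat\Phi_0\widehat C = D\widehat\Phi_1$ and $\widehat L_1 + \Z^{n'}\widehat C = \Z^{n'}$. So $\widehat C$ induces an epimorphism $\Z^{n'}/\widehat L_0 \to \Z^{n'}/\widehat L_1$ of free groups of the same rank, hence an isomorphism.

\smallskip
\emph{Step 1. There is a positive elementary $\Theta$ with $\Phi\Theta = \widehat\Phi_0$.} The columns of $\Phi$ are standard vectors, and each standard vector occurs among the new columns. By adding new columns to old ones, we turn the old columns into those of $\Phi_0$. By $(*)$, for $m$ large, we can then add old columns to turn each new column into $mw_0$. We fix such an $m$.

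\smallskip
\emph{Step 2. For either sign, there is a positive elementary $\Psi_1$ with $\widehat\Phi_1\Psi_1 = \Xi\Phi$, where $\Xi \in {\rm GL}_r(\Z)$ has determinant of that sign.} Choose a basis $u_1, \ldots, u_r$ of $\Z^r$ with $w_1 \in \Z u_1$. For any integer $\ell$, the vectors
$$b_1 = u_1 + u_2 + \ell w_1, \qquad b_s = u_s + \ell w_1 \quad (2 \le s \le r)$$
form a basis. Exchanging $b_1$ and $b_2$ if necessary, the matrix $\Xi_0$ with columns $b_1, \ldots, b_r$ has the prescribed determinant. Pick a new index $p_s \in \Pi_s$ for each $s$. By $(*)$, for $\ell$ large, we can add old columns of $\widehat\Phi_1$ to turn column $p_s$ into $b_s$.

Write each of the other columns as $\Xi_0a_j$ with $a_j \in \Z^r$. Since $r \ge 2$, there is a positive elementary $r \times r$ matrix $H$ all of whose entries exceed all the entries of the $a_j$. For $j \in \Pi_s$ with $j \ne p_s$, we can therefore add the columns $p_1, \ldots, p_r$ to turn column $j$ into the $s$-th column of $\Xi_0H$. Finally, we apply $H$ to the columns $p_1, \ldots, p_r$. The result is $\Xi\Phi$ with $\Xi = \Xi_0H$.

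\smallskip
\emph{Step 3.} We have $L\Theta = \widehat L_0$ and $\widehat L_1\Psi_1 = L$. So $\Theta\widehat C\Psi_1$ maps $L$ into $L$ and induces an automorphism $\sigma$ of $\Z^{n'}/L$. Let $\Psi_1, \Psi_1'$ correspond to the two signs in Step 2. Then $\Psi_1^{-1}\Psi_1'$ has determinant $1$ and acts on $L$ with determinant $-1$, so it acts on $\Z^{n'}/L$ with determinant $-1$. Hence, we may assume that $\det \sigma = 1$.

Now $\Z^{n'}/L = R_1 \oplus \cdots \oplus R_r$, where $R_s = \Z^{\Pi_s}/\Z\varepsilon_s$ is free and non-zero. Let $s \ne t$ and let $\gamma: R_s \to R_t$ be a homomorphism. Lift it to a $\Pi_s \times \Pi_t$ integer matrix that annihilates $\varepsilon_s$, and add a large multiple of the matrix of ones. This gives a non-negative block $X$ such that $I + X$ is positive elementary, preserves $L$, and induces $1 + \gamma$ on $\Z^{n'}/L$.

The automorphisms $1 + \gamma$ are closed under inverses. With respect to bases of the $R_s$, they include all elementary matrices whose two indices lie in different blocks, and the other elementary matrices are commutators of these. Thus, every element of ${\rm SL}(\Z^{n'}/L)$ is a product of them. In particular, $\sigma^{-1}$ is induced by a positive elementary matrix $\Psi_2$ preserving $L$. Then $\Theta\widehat C\Psi_1\Psi_2$ induces the identity on $\Z^{n'}/L$, and we conclude by Corollary \ref{elementary}.
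\end{proof}

Given modules $T_1, \ldots, T_r$, we set
$$T' = T_2 \oplus \cdots \oplus T_r, \qquad T = T_1 \oplus T', \qquad Y_1 = T_1, \qquad Y_s = T_1 \oplus T_s \quad (s \ge 2).$$
Let $\mathcal{E}$ be the class of modules having a filtration with factors among $Y_1, \ldots, Y_r$. We call a module $Z$ \emph{good} if $Z \in \mathcal{E}$, or if there is an exact sequence $0 \to X \to Z \to T' \to 0$ with $X \in \mathcal{E}$.

\begin{Prop} \label{filtration}
There is an algebra $A' \sim A$ and there are $A'$-modules $T_1, \ldots, T_r$ for which the radical of every indecomposable projective $A'$-module is good.
\end{Prop}

\begin{proof}
By Proposition \ref{numerical}, we may assume that $[J_h] \in L$ for all $h$. Set $T_s = \bigoplus_{h \in \Pi_s} S_h$. Over any iterated trivial extension of $A$, let $\mathcal{G}$ be the class of modules $X$ such that $X \oplus T_1^\ell \in \mathcal{E}$ for some $\ell$, and hence for all large $\ell$. The classes $\mathcal{E}$ and $\mathcal{G}$ are closed under extensions, and $\mathcal{G}$ contains every $T_s$. We claim that
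\begin{equation} \label{padding}
X \oplus T'^{\,m} \in \mathcal{G} \quad \text{whenever } [X] \in L \text{ and } m \ge \dim X.
\end{equation}
Indeed, let $0 = X_0 \subset \cdots \subset X_d = X$ be a composition series. Each $X_j/X_{j-1}$ is a summand of some $T_s$. Let $Z_j$ be its complement in $T_s$, taken inside the $j$-th summand of $T^m$. The submodules $X_j \oplus Z_1 \oplus \cdots \oplus Z_j$ of $X \oplus T^m$ form a chain with factors among the $T_s$. The quotient by the last of them is semi-simple with dimension vector in $L$, so it is a direct sum of modules $T_s$. Thus, $X \oplus T^m \in \mathcal{G}$, which proves \eqref{padding}.

Set $g = \sum_{h \in \Pi_1} e_h$. We apply Lemma \ref{moves}$(1)$ three times, with $m$ and $\ell$ to be chosen:
\begin{gather*}
A_1 = A \ltimes (A(1-g) \otimes T_1), \qquad A_2 = A_1 \ltimes (A_1g \otimes T'^{\,m}), \\
A_3 = A_2 \ltimes (A_2(1-g) \otimes T_1^\ell).
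\end{gather*}
The radical of $e_hA_1$ is $X_h$ for $h \in \Pi_1$ and $X_h \oplus T_1$ for $h \notin \Pi_1$, where $X_h = J_h^+$ has its dimension vector in $L$. Choose $m$ greater than all the $\dim X_h$.

Over $A_2$, the kernel of $X_h^+ \to X_h$ is a power of $T'$. So \eqref{padding} gives $X_h^+ \oplus T'^{\,j} \in \mathcal{G}$ for $j \ge m-1$. For $h \in \Pi_1$, the radical of $e_hA_2$ is $X_h^+ \oplus T'^{\,m}$, which is of the form $Z_h \oplus T'$ with $Z_h \in \mathcal{G}$. For $h \notin \Pi_1$, it is $Z_h = X_h^+ \oplus T_1^+$. This has the submodule $X_h^+ \oplus T'^{\,m\dim T_1}$ with quotient $T_1$, so again $Z_h \in \mathcal{G}$. Choose $\ell$ with $Z_h \oplus T_1^\ell \in \mathcal{E}$ for all $h$.

Over $A_3$, the kernel of $Z_h^+ \to Z_h$ is a power of $T_1$. So $Z_h^+ \oplus T_1^j \in \mathcal{E}$ for $j \ge \ell$. For $h \notin \Pi_1$, the radical of $e_hA_3$ is $Z_h^+ \oplus T_1^\ell$, which lies in $\mathcal{E}$. For $h \in \Pi_1$, it is $Z_h^+ \oplus (T')^+$, which has the submodule $Z_h^+ \oplus T_1^{\ell\dim T'} \in \mathcal{E}$ with quotient $T'$. Hence, we can take $A' = A_3$.
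\end{proof}

\section{Main tools} \label{sectionTools}

In this section, $A$ is any algebra. We show that finitely many good modules can be represented in one model with $r$ simple modules. The first lemma realizes a prescribed extension of $A$-modules in a model, without adding a simple module and without changing what is already represented.

\begin{Lemma} \label{extension}
Let $(E,N)$ be a model over $A$. Let $V, W$ be $E$-modules such that $\Ext^i_E(W,V) = 0$ for all $i \ge 0$ and $X = F(W)$ is a module. Let $\xi: F(V) \to X[1]$ be a morphism in $D^b(\mmod A)$. Set $U = \Hom_k(V,k)$ and $E' = E \ltimes (U \otimes W)$. Then there is a model $(E',N')$, with functor $F'$, having the following properties.
\begin{enumerate}[$(1)$]
\item $F'(M) \cong F(M)$, naturally in $M \in \mmod E$.
\item Under this identification, $\xi = F'(\theta)$ for some $\theta \in \Ext^1_{E'}(V,W)$.
\item If $M, V'$ are $E$-modules with $\Ext^i_E(M \oplus W, V') = 0$ for all $i \ge 0$, then $\Ext^i_{E'}(M,V') = 0$ for all $i \ge 0$.
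\end{enumerate}
\end{Lemma}

\begin{proof}
By duality, $W \Lot_E U = 0$, and hence $W \Lot_E E' \cong W$. Let $P$ be a finite projective resolution of an $E$-module $M$. We have an exact sequence of complexes of $E'$-modules
\begin{equation} \label{basic}
0 \to (P \otimes_E U) \otimes W \to P \otimes_E E' \to P \to 0.
\end{equation}
Its first two terms are perfect over $E'$. So every $E$-module, and in particular every simple $E'$-module, has finite projective dimension over $E'$. By \eqref{Euler},
$$\det C_{E'} = \det(C_E + [U][W]) = \det C_E \cdot (1 + [W]C_E^{-1}[U]) = 1.$$
By adjunction, ${\rm RHom}_{E'}(P \otimes_E E', V') = {\rm RHom}_E(M,V')$ and ${\rm RHom}_{E'}(W,V') = {\rm RHom}_E(W,V')$. So \eqref{basic} also gives $(3)$.

We now construct $N'$. The functor $V \otimes_E -$, from $E$-$A$-bimodules to $A$-modules, has the exact right adjoint $\Hom_k(V,-) = U \otimes -$. Therefore,
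$$\Hom_{D^b(\mmod A)}(V \Lot_E N, X[1]) \cong \Ext^1_{E^{\rm op} \otimes A}(N, U \otimes X).$$
So there is an exact sequence of $E$-$A$-bimodules
\begin{equation} \label{newN}
0 \to U \otimes X \to N' \to N \to 0
\end{equation}
such that $\xi$ is obtained from its connecting morphism by applying $V \Lot_E -$ and composing with the evaluation $V \Lot_E U \to k$. Since $W \Lot_E U = 0$, the projection $N' \to N$ induces an isomorphism $W \Lot_E N' \cong X$. Write $\nu: W \otimes_E N' \to X$ for the resulting isomorphism of modules. We let $U \otimes W$ act on $N'$ by
$$(u \otimes w) \cdot x = u \otimes \nu(w \otimes x) \in U \otimes X.$$
This action annihilates $U \otimes X$, so it makes $N'$ an $E'$-$A$-bimodule.

We have $W \Lot_{E'} N' \cong W \Lot_E N' \cong X$. Thus, $\Tor_i^{E'}(U \otimes W, N') = 0$ for $i > 0$, and multiplication maps $(U \otimes W) \otimes_{E'} N'$ isomorphically onto $U \otimes X \subseteq N'$. From the exact sequence $0 \to U \otimes W \to E' \to E \to 0$, we get
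$$E \otimes_{E'} N' = N \qquad \text{and} \qquad \Tor_i^{E'}(E,N') = 0 \quad \text{for } i > 0.$$
Hence, $F'$ can be computed termwise on all three complexes in \eqref{basic}. In particular, $F'(M) = P \otimes_{E'} N' = P \otimes_E N = F(M)$, which proves $(1)$.

Finally, take $M = V$. Let $\theta: V \to W[1]$ be the connecting morphism of \eqref{basic} followed by the evaluation $P \otimes_E U \to k$. Applying $- \otimes_{E'} N'$ to \eqref{basic} gives the same exact sequence as applying $P \otimes_E -$ to \eqref{newN}. Therefore, $F'(\theta) = \xi$.
\end{proof}

To use this lemma repeatedly, we need a model with an unlimited supply of pairs $V, W$. Extending a Kronecker algebra by back arrows subject to transversal relations is a known way to get finite global dimension; see \cite{KK, Orlov}. Here, we also have to keep track of the bimodule.

\medskip

Fix $r \ge 2$ and $A$-modules $T_1, \ldots, T_r$. Let $K$ be the path algebra of the quiver with vertices $1, \ldots, r$ and three arrows from $1$ to each $s \ge 2$. Let $f_1, \ldots, f_r$ be the vertex idempotents and set $Q_s = f_sK$. For $s \ge 2$, the module $Q_s$ is simple, and we identify $f_1Kf_s = \Hom_K(Q_s,Q_1)$ with $k^3$. Let $\pi: k^3 \to k^2$ be the projection onto the first two coordinates. Define a $K$-$A$-bimodule $N_0$ by
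$$f_1N_0 = T_1 \oplus \bigoplus_{s \ge 2} (k^2 \otimes T_s), \qquad f_sN_0 = T_s \quad (s \ge 2),$$
where $c \in f_1Kf_s$ sends $x \in T_s$ to $\pi(c) \otimes x$. Then $(K,N_0)$ is a model.

For subspaces $H_2, \ldots, H_r$ of $k^3$, consider the cokernel $M$ of the monomorphism $\bigoplus_{s} H_s \otimes Q_s \to Q_1$. It satisfies
\begin{equation} \label{values}
\begin{gathered}
M \otimes_K N_0 = T_1 \oplus \bigoplus_{s \ge 2} (k^2/\pi H_s) \otimes T_s, \\
\Tor_1^K(M,N_0) = \bigoplus_{s \ge 2} (H_s \cap \ker \pi) \otimes T_s.
\end{gathered}
\end{equation}
For $t \in k$, set $c_t = (1,t,t^2)$ and $c'_t = (0,1,2t)$. We use the following such cokernels.
\begin{itemize}
\item $W_t$ is given by $H_j = kc_t$ for all $j$.
\item For $s \ge 2$, $V_{t,s}$ is given by $H_s = kc_t + \ker\pi$ and $H_j = k^3$ for $j \ne s$.
\item $V_{t,1}$ is given by $H_2 = kc_t + kc'_t$ and $H_j = k^3$ for $j \ne 2$.
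\end{itemize}

\begin{Lemma} \label{conic}
Let $t \in k$ and $1 \le s \le r$.
\begin{enumerate}[$(1)$]
\item $F(W_t) \cong T$. For $j \ge 2$, the vector $c'_t$ defines a monomorphism $Q_j \to W_t$ which induces the inclusion $T_j \to T$.
\item $V_{t,s} \otimes_K N_0 \cong Y_s$, and the canonical epimorphism $W_t \to V_{t,s}$ induces the projection $T \to Y_s$. This epimorphism vanishes on the image of $Q_j$ for all $j \ge 2$ with $j \ne s$.
\item If $u \ne t$, then $\Ext^i_K(W_u,V_{t,s}) = 0$ for all $i \ge 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The vectors $\pi(c_t), \pi(c'_t)$ form a basis of $k^2$, so $(1)$ and $(2)$ follow from \eqref{values} and the definitions. For $(3)$, let $H$ be the plane in the definition of $V_{t,s}$. The projective resolution of $W_u$ identifies ${\rm RHom}_K(W_u,V_{t,s})$ with the map $k \to k^3/H$ sending $1$ to $c_u$. In coordinates $(x_0,x_1,x_2)$, the plane $H$ is defined by the linear form $x_1 - tx_0$ if $s \ge 2$, and by $x_2 - 2tx_1 + t^2x_0$ if $s=1$. At $c_u$, these take the values $u-t$ and $(u-t)^2$. So the map is bijective.
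\end{proof}

\begin{Prop} \label{represent}
Let $Z_1, \ldots, Z_n$ be good $A$-modules. Then there is a model $(E,N)$, where $E$ has $r$ simple modules, in which every $Z_h$ is represented.
\end{Prop}

\begin{proof}
All our models $(E,N)$ are obtained from $(K,N_0)$ by repeated use of Lemma \ref{extension}. So $E$ has $r$ simple modules and $K$ is a quotient of $E$. By Lemma \ref{extension}$(1)$, the values of $F$ on modules and morphisms do not change when the model is enlarged. In particular, parts $(1)$ and $(2)$ of Lemma \ref{conic} hold over $E$, and a represented module stays represented.

Call an $E$-module $M$ \emph{small} if, for all but finitely many $t \in k$, we have $\Ext^i_E(M,V_{t,s}) = 0$ for all $i$ and $s$. Small modules are closed under extensions. We only apply Lemma \ref{extension} with $W$ small. By part $(3)$ of that lemma, small modules then stay small. In particular, by Lemma \ref{conic}$(3)$, every $W_u$ is small at every stage. It suffices to show that any model obtained in this way can be enlarged, in the same way, so as to represent one given good module.

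Say that a monomorphism $Q \to M$ of $E$-modules \emph{presents} an $A$-module $X$ if $F(Q)$ and $F(M)$ are modules and $F(Q) \to F(M)$ is a split monomorphism with cokernel $X$. In this case, $M/Q$ represents $X$. Suppose that $Q \to M$ presents $X$ and that $M$ is small. Write $F(M) = X \oplus F(Q)$. Consider an exact sequence
$$0 \to X \to Z \to Y \to 0$$
with class $\eta: Y \to X[1]$. Since $k$ is infinite, we can choose $t$ with $\Ext^i_E(M,V_{t,s}) = 0$ for all $i$ and $s$.

\smallskip
\emph{Case 1: $Y = Y_s$.} Apply Lemma \ref{extension} with $W = M$, with $V = V_{t,s}$, and with $\xi$ the composition
$$F(V) \longrightarrow V \otimes_E N = Y \stackrel{\eta}{\longrightarrow} X[1] \longrightarrow F(M)[1].$$
Over the enlarged model, pull the extension $\theta$ back along $W_t \to V$. We get an exact sequence
$$0 \to M \to M' \to W_t \to 0,$$
so $M'$ is small. Let $Q'$ be the direct sum of the $Q_j$ with $j \ge 2$ and $j \ne s$. By Lemma \ref{conic}, $F(W_t) = Y \oplus F(Q')$, and the monomorphism $Q' \to W_t$ becomes zero in $V$. Hence, it lifts to $M'$, and we get a monomorphism $Q \oplus Q' \to M'$.

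Applying $F$ gives an exact sequence of modules
$$0 \to X \oplus F(Q) \to F(M') \to Y \oplus F(Q') \to 0,$$
whose class has component $\eta$ from $Y$ to $X[1]$ and all other components zero. Thus, $F(M') \cong Z \oplus F(Q) \oplus F(Q')$. The composition
$$F(Q) \oplus F(Q') \longrightarrow F(M') \longrightarrow F(Q) \oplus F(Q')$$
is triangular with identities on the diagonal, so it is invertible. Therefore, $Q \oplus Q' \to M'$ presents $Z$.

Starting from $Q = M = 0$ and using Case 1 along a filtration, we can present any module in $\mathcal{E}$ by a monomorphism into a small module.

\smallskip
\emph{Case 2: $Y = T'$.} Set $V = \bigoplus_{s \ge 2} V_{t,s}$ and $Q' = \bigoplus_{s \ge 2} Q_s$. By Lemma \ref{conic}, the direct sum $Q' \to V$ of the compositions $Q_s \to W_t \to V_{t,s}$ induces a split monomorphism $T' = F(Q') \to V \otimes_E N$. Let $p$ be a retraction. Apply Lemma \ref{extension} with $W = M$ and with $\xi$ the composition
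$$F(V) \longrightarrow V \otimes_E N \stackrel{p}{\longrightarrow} T' \stackrel{\eta}{\longrightarrow} X[1] \longrightarrow F(M)[1].$$
Pulling $\theta$ back along $Q' \to V$ gives an exact sequence $0 \to M \to M' \to Q' \to 0$. As before, $F(M') \cong Z \oplus F(Q)$, and $Q \to M'$ presents $Z$.

\smallskip
Every good module is reached by Case 1, followed by at most one use of Case 2.
\end{proof}

\section{The conjecture}

We can now prove the main result.

\begin{Theo} \label{MainTheo}
Let $A$ be a finite dimensional $k$-algebra and let $r \ge 2$. The following are equivalent.
\begin{enumerate}[$(1)$]
\item $G(A)$ is generated by $r$ elements and has rank less than $r$.
\item $A$ is singularly equivalent to an algebra with exactly $r$ simple modules.
\item $A$ is singularly equivalent to an algebra $B$ with exactly $r$ simple modules such that $\det C_B = \det C_A$.
\end{enumerate}
\end{Theo}

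\begin{proof}
Clearly $(3)$ implies $(2)$. If $(2)$ holds, then $G(A)$ is the cokernel of a non-zero $r \times r$ matrix, which gives $(1)$. Assume $(1)$. By Proposition \ref{filtration}, there is an algebra $A' \sim A$ whose indecomposable projective modules have good radicals. By Proposition \ref{represent}, these radicals are represented in a model over $A'$ with $r$ simple modules. Proposition \ref{exchange} then gives an algebra $B \sim A'$ with $r$ simple modules.
\end{proof}

\begin{Remark}
The algebra $A'$ is an iterated trivial extension of some $A \times k^m$. We have $A' = e\Lambda e$ and $B = (1-e)\Lambda(1-e)$, where $S_e$ is self-orthogonal. The simple summands of $S_e$ can be deleted one at a time, since the remaining ones stay self-orthogonal. So $B$ is reached from $\Lambda$ by a sequence of the co-rank one reductions of \cite{IP}.
\end{Remark}

\begin{Cor} \label{minimal}
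Let $d$ be the minimal number of generators of $G(A)$ and let $\rho$ be its rank. Unless $A$ is singularly equivalent to a local algebra, the least number of simple modules of an algebra singularly equivalent to $A$ is $\max(2,d,\rho+1)$.
\end{Cor}

Taking $G(A)=0$ and $r=2$ in Theorem \ref{MainTheo}, we get the following.

\begin{Cor} \label{two}
If $\det C_A = \pm 1$, then there is an algebra $B \sim A$ with exactly two simple modules. In particular, if $A$ has finite global dimension, then there is an algebra $B$ of finite global dimension with two simple modules and $\det C_B = \det C_A$.
\end{Cor}

This yields several equivalent forms of the Cartan determinant conjecture.

\begin{Theo} \label{MainTheo2}
The following statements on finite dimensional $k$-algebras are equivalent.
\begin{enumerate}[$(1)$]
\item Every algebra of finite global dimension has Cartan determinant one.
\item Every algebra of finite global dimension with two simple modules has Cartan determinant one.
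\item If $B$ has finite global dimension and two simple modules, then each simple $B$-module $S$ satisfies $\sum_{i \ge 0} (-1)^i \dim \Ext^i_B(S,S) > 0$.
\item If $e$ is a sum of two orthogonal primitive idempotents of a basic algebra $A$, and both $A$ and $\Gamma = (1-e)A(1-e)$ have finite global dimension, then $\det C_A = \det C_\Gamma$.
\end{enumerate}
\end{Theo}

\begin{proof}
Clearly $(1)$ implies $(4)$. Applying $(4)$ to $A = B \times k$ and $e = 1_B$ gives $(2)$. By Corollary \ref{two}, $(2)$ implies $(1)$. Finally, for $B$ as in $(3)$, we have
$$\sum_{i \ge 0} (-1)^i \dim \Ext^i_B(S_1,S_1) = (C_B^{-1})_{11} = \frac{\dim e_2Be_2}{\det C_B},$$
and similarly for $S_2$. So $(2)$ and $(3)$ are equivalent.
\end{proof}

\begin{Remark}
The analogue of $(4)$ for a primitive idempotent $e = e_1$ is true. Indeed, $S_e$ is then self-orthogonal by \cite{ILP} and \cite[Theorem 6.5]{IP}, so that $\det C_\Gamma/\det C_A = (C_A^{-1})_{11} = 1$.
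\end{Remark}

\section{Examples}

\subsection{Self-injective algebras}
For a self-injective algebra, the singularity category is the stable module category. Let $A$ be the symmetric Nakayama algebra with $n$ simple modules and Loewy length $nm+1$. Then $C_A = I + m\one\one^T$, so $G(A)$ is cyclic of order $nm+1$. By Theorem \ref{MainTheo}, for every $n$, the stable category of $A$ is the singularity category of an algebra with two simple modules. This algebra need not be self-injective.

Now let $A = k[x]/(x^{m_1}) \times \cdots \times k[x]/(x^{m_n})$ with all $m_i \ge 2$, so that $G(A) = \bigoplus_i \Z/m_i$. If the $m_i$ have a common prime factor, then every algebra singularly equivalent to $A$ has at least $n$ simple modules. If they are pairwise coprime, then two simple modules suffice, although $\Dsg(A)$ is a product of $n$ non-zero categories.

\subsection{Acyclic idempotents}
An idempotent $e$ is called \emph{acyclic} in \cite{IP2} if the full subquiver of the quiver of $A$ on the vertices of $e$ has no oriented cycle. It is conjectured in \cite[Section 4]{IP2} that if $e$ is acyclic and both $A$ and $\Gamma = (1-e)A(1-e)$ have finite global dimension, then so does the Yoneda algebra $Y(e) = \Ext^*_A(S_e,S_e)$. This is proved there for finite dimensional Koszul algebras. One cubic relation is enough to make it fail.

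Let $A = kQ/\langle \alpha\beta\gamma, \gamma\delta \rangle$, where $Q$ is the quiver
$$\xymatrix{1 \ar[r]^\alpha & 2 \ar[d]^\beta \\ 4 \ar[u]^\delta & 3 \ar[l]^\gamma}$$
and paths are composed from left to right. The projective modules $P_h = e_hA$ are uniserial, with composition factors $(1,2,3)$, $(2,3,4)$, $(3,4)$ and $(4,1,2,3)$, listed from the top. The minimal projective resolutions of the simple modules are
\begin{gather*}
0 \to P_1 \to P_4 \to P_2 \to P_1 \to S_1 \to 0, \qquad 0 \to P_3 \to P_2 \to S_2 \to 0, \\
0 \to P_1 \to P_4 \to P_3 \to S_3 \to 0, \qquad 0 \to P_1 \to P_4 \to S_4 \to 0.
\end{gather*}
So $A$ has global dimension three. The idempotent $e = e_1+e_2+e_3$ is acyclic, and $\Gamma = e_4Ae_4 = k$. Up to transposition, the Cartan matrix of $Y(e)$ is
$$\big(\dim \Ext^*_A(S_i,S_j)\big)_{1 \le i,j \le 3} = \begin{pmatrix} 2 & 1 & 0 \\ 0 & 1 & 1 \\ 1 & 0 & 1 \end{pmatrix}.$$
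Its determinant is $3$. By Eilenberg's theorem, $Y(e)$ has infinite global dimension.

\end{document}
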